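\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title{Counting Solutions to Binomial Systems by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\mult}{mult}
\newcommand{\pdet}{\operatorname{det}^{+}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Cattani and Dickenstein for the
number of affine solutions, with and without multiplicity, of a square
binomial system in characteristic zero. The multiplicities come from one
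elimination step, which acts on the exponent matrix as Gaussian
elimination. No Gr\"obner bases, standard bases or theory of $M$-matrices
are needed. We also recover their theorems that finiteness is decidable
in polynomial time and that counting is $\#P$-complete.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{square binomial system} over a field $k$ is a list
$p=(p_1,\dots,p_n)$ of polynomials
\begin{equation}\label{system}
p_j\ =\ x^{\alpha_j}-c_j\,x^{\beta_j},\qquad
\alpha_j,\beta_j\in\N^n,\quad c_j\in k^*,
\end{equation}
in the variables $x_1,\dots,x_n$. Its solutions in the torus are governed
by the matrix $B$ with rows $\alpha_j-\beta_j$ and are easy to count
\cite{es}. The solutions on the coordinate hyperplanes are harder,
because they are usually multiple.

We assume that $k$ has characteristic zero and, after extending scalars,
that it is algebraically closed. We allow $\alpha_j=\beta_j$, since this
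can happen after a substitution. Let $\VV_c\subset k^n$ be the zero set
of $p$. The system is a \emph{generic complete intersection}, or
\emph{gci}, if $\VV_c$ is finite and non-empty for generic $c$. For
$L\subset[n]=\{1,\dots,n\}$, let $k^n_L$ be the set of points whose
vanishing coordinates are exactly those indexed by $L$. When $\VV_c$ is
finite, $D_L$ is the number of points of $\VV_c\cap k^n_L$ and $\mu_L$ is
the sum of their multiplicities. The totals are $D=\sum_L D_L$ and
$d=\sum_L\mu_L$.

Cattani and Dickenstein \cite{cd} reduced every gci to a normal form,
attached an acyclic graph to it, and expressed $d$ and $D$ as sums over
certain subgraphs \cite[Theorem~3.15]{cd}. This formula is their central
result, and from it they deduced that computing $d$ or $D$ is
$\#P$-complete. Their proof divides irreducible systems into three types
by Vinberg's theorem, and recognizes the first type through the
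characterization of $M$-matrices by principal minors. The types are
treated by a Gr\"obner basis, a standard basis for a local order, and
weighted homogeneity, respectively. A further standard basis argument,
with recursively chosen weights, assembles the irreducible pieces. The
passage to normal form uses Hilbert--Samuel multiplicities over a
singular ring.

We know of no other proof of the formula. For generic sparse systems, the
number of affine solutions and their multiplicities have been expressed
through mixed volumes by Huber and Sturmfels \cite{hs}, Mondal
\cite{mondal}, and Herrero, Jeronimo and Sabia \cite{hjs}; in our
situation those volumes would still have to be evaluated. Jonsson Kling,
Lundqvist and Nicklasson \cite{jln} study homogeneous systems in normal
form, for which $d$ is the B\'ezout number.

Our proof rests on the factorization of a single binomial,
\[
x_1^{b+q}-c\,x_1^b\,w\ =\ x_1^b\,(x_1^q-c\,w),
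\]
where $w$ is a monomial in the other variables. Intersection multiplicity
is additive, so the two factors can be treated separately. Setting
$x_1=0$ turns the binomials that depend on $x_1$, directly or indirectly,
into pure powers. Solving $x_1^q=cw$ for $x_1$ gives a smaller system of
the same kind, whose exponent matrix is a multiple of a Schur complement.
The positivity of minors in the formula just records that all the pivots
$q$ are positive. This induction, Proposition~\ref{pivot}, is our
contribution. The commutative algebra it needs is Krull's height theorem
and the fact that a power series ring is Cohen--Macaulay.

Section~\ref{sec:finite} introduces normal forms and proves that the gci
property can be tested in polynomial time. In Section~\ref{sec:count} we
prove the formula, Theorem~\ref{main}, for every $c$ such that $\VV_c$ is
finite. Its proof uses only Lemma~\ref{torus} and the definitions from
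Section~\ref{sec:finite}. The same elimination step then extends the
count to all gci's. Section~\ref{sec:complexity} deduces
$\#P$-completeness. The normal form, the graph, the decision procedure and
the hardness reduction are all taken from \cite{cd}, but no result of
that paper is assumed.

\section{Finiteness and normal forms}\label{sec:finite}

We first recall what happens in the torus (cf.\ \cite[\S2]{es}). The empty
matrix has determinant $1$.

\begin{lemma}\label{torus}
Let $A$ be an integer $s\times t$ matrix with rows $a_j$, and consider
the equations $x^{a_j}=c_j$ on $(k^*)^t$, where $c\in(k^*)^s$.
\begin{enumerate}
\item If $A$ is square and non-singular, there are $|\det A|$ solutions,
all simple.
\item If the columns are dependent, there are no solutions or infinitely
many.
\item If the rows are dependent, there are no solutions for generic $c$.
\end{enumerate}
\end{lemma}

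\begin{proof}
Invertible integer row operations, applied multiplicatively to $c$,
preserve the ideal of the equations. Invertible integer column operations
are monomial changes of coordinates. By the Smith normal form we may
therefore assume that the equations are $x_j^{e_j}=c_j$, with $e_j>0$,
for $j\le\operatorname{rank}A$, and $1=c_j$ for the remaining $j$. All
three claims are then clear.
\end{proof}

\begin{definition}\label{admissible}
A monomial \emph{meets} $K\subset[n]$ if it is divisible by some $x_i$
with $i\in K$. As in \cite{sss,cd}, let $Z(K)$ be the set of $j$ such that
both monomials of $p_j$ meet $K$. Call $L\subset[n]$ \emph{admissible}
if, for $j\notin Z(L)$, neither monomial of $p_j$ meets $L$. For such $L$,
let $B(L)$ be the matrix left after deleting the rows $Z(L)$ and the
columns $L$ of $B$. For $\lambda\in k^n_L$, let $p^\lambda$ be the system
in the variables $x_i$, $i\in L$, obtained from $(p_j)_{j\in Z(L)}$ by
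setting $x_i=\lambda_i$ for $i\notin L$.
\end{definition}

At a solution, the two monomials of a binomial vanish together or not at
all. Hence $\VV_c\cap k^n_L$ is empty unless $L$ is admissible, and in that
case it is the solution set described in Lemma~\ref{torus} for $A=B(L)$.

Unions of admissible sets are admissible, so there is a largest one,
$L_0$. The next criterion goes back to Fischer and Shapiro \cite{fs}; see
also \cite[\S2]{cd}.

\begin{theorem}\label{criterion}
The system $p$ is a gci if and only if $B(L_0)$ is square and non-singular
and
\begin{equation}\label{hall}
|Z(K)|\le|K|\quad\text{for all }K\subset L_0.
\end{equation}
If $\det B\ne0$ then, for any given $c$, these conditions hold if and only
if $\VV_c$ is finite and non-empty.
\end{theorem}

\begin{proof}
Take $c$ such that $\VV_c\cap k^n_L=\emptyset$ for every admissible $L$
for which $B(L)$ has dependent rows. A generic $c$ has this property. If
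$\det B\neq0$ then every $c$ has it, because the rows of $B(L)$ are rows
of $B$ with some zero entries removed.

Suppose that $\VV_c$ is finite and non-empty. Replacing the
$L_0$-coordinates of a solution by zero gives a solution
$\lambda\in k^n_{L_0}$, so $B(L_0)$ has independent rows. For
$K\subset L_0$, the point $\lambda$ is an isolated zero of the $n-|Z(K)|$
polynomials $p_j$, $j\notin Z(K)$, on the subspace $\{x_i=0,\ i\in K\}$ of
dimension $n-|K|$. Krull's height theorem gives \eqref{hall}. In
particular $B(L_0)$ has at least as many rows as columns, so it is square
and non-singular.

Conversely, suppose that the conditions hold. Then there is a solution in
$k^n_{L_0}$. By \eqref{hall}, any $B(L)$ with independent rows is square
and non-singular, so every $\VV_c\cap k^n_L$ is finite.
\end{proof}

If $p$ has no constant monomial then $L_0=[n]$, and $p$ is a gci exactly
when \eqref{hall} holds. The systems $p^\lambda$ have no constant
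monomial, and they have the same sets $Z(K)$, $K\subset L$, as $p$. So if
$p$ is a gci, then so is every square system $p^\lambda$. When $B(L_0)$ is
square, \eqref{hall} says precisely that the \emph{derived system} is a
gci; this is the system $p^\lambda$ for $L=L_0$ and $\lambda_i=1$,
$i\notin L_0$.

\begin{definition}
The system $p$ is in \emph{normal form} if
\[
p_i=x_i^{r_i}-c_i\,x^{\beta_i},\qquad r_i>0,\quad\beta_i\ne0,\qquad
i=1,\dots,n,
\]
possibly after renumbering the binomials and multiplying them by
constants.
\end{definition}

In normal form $Z(K)\subset K$ for every $K$, so the system is a gci.

\subsection{Parametric reduction}

Suppose that $p$ has no constant monomial and that some binomial consists
of powers of two different variables, say $p_1=x_1^\ell-c_1x_2^m$. The
corresponding \emph{parametric reduction} $\tilde p$ is the system
\[
\tilde p_j=p_j(u^m,u^\ell,x_3,\dots,x_n),\qquad j=2,\dots,n.
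\]
In contrast with \cite{cd}, we do not divide $\ell$ and $m$ by their
greatest common divisor.

\begin{lemma}\label{reduction}
Let $p$ have no constant monomial. If $\tilde p$ is a parametric
reduction, then $p$ is a gci if and only if $\tilde p$ is. If there is no
parametric reduction, then $p$ is a gci if and only if it is in normal
form.
\end{lemma}

\begin{proof}
If $K$ contains exactly one of $1$ and $2$, adding the other increases
$|K|$ by one and $|Z(K)|$ by at least one. So it is enough to test
\eqref{hall} on the sets containing both or neither. These correspond to
the sets of variables of $\tilde p$, with the same value of $|Z(K)|-|K|$.

For the second claim, \eqref{hall} with $K=[n]\setminus\{i\}$ shows that
in a gci some monomial is a power of $x_i$. If there is no parametric
reduction, different indices $i$ require different binomials, and this is
the normal form.
\end{proof}

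\begin{theorem}[{\cite[Theorem~2.12]{cd}}]\label{decide}
The gci property is decidable in polynomial time. Given that
$\det B\ne0$, one can decide in $O(n^2)$ steps whether $\VV_c$ is finite
and non-empty.
\end{theorem}

\begin{proof}
Start with $L=[n]$. While some binomial has exactly one monomial meeting
$L$, remove from $L$ a variable of that monomial. No element of an
admissible set is ever removed, so we end at $L_0$. Check that $B(L_0)$ is
square and non-singular; the determinant is not needed if $\det B\ne0$.
Then apply parametric reductions to the derived system for as long as
possible, and test for normal form. This is correct by
Theorem~\ref{criterion} and Lemma~\ref{reduction}.

Apart from the determinant, we use only the table of which variables
occur in which monomials. Store also, for each monomial, the number of
its variables and the sum of their indices, which identifies the variable
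when there is just one. There are at most $n$ deletions or mergers of
variables, and each can be found and carried out in $O(n)$ steps.
\end{proof}

\section{The number of solutions}\label{sec:count}

We collect three rules for multiplicities, use them to compute the
multiplicity at the origin of a system in normal form, and then sum over
the admissible sets.

\subsection{Rules for multiplicities}

For polynomials $f_1,\dots,f_n$ vanishing at the origin, set
\[
\mult(f_1,\dots,f_n)=\dim_k k[[x_1,\dots,x_n]]/\langle f_1,\dots,f_n\rangle
\ \in\ \N\cup\{\infty\}.
\]
The empty system has multiplicity $1$. The following rules are classical,
as is the practice of computing intersection numbers from such rules
(see \cite[\S3.3]{fulton} for plane curves).

\begin{lemma}\label{rules}
Let $g,h,f_1,\dots,f_n$ vanish at the origin.
\begin{enumerate}
\item[(a)] $\mult(gh,f_2,\dots,f_n)=\mult(g,f_2,\dots,f_n)+
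\mult(h,f_2,\dots,f_n)$.
\item[(b)] If $g$ does not involve $x_1$, then
$\mult(x_1-g,f_2,\dots,f_n)$ is the multiplicity of the system in
$x_2,\dots,x_n$ obtained by setting $x_1=g$ in $f_2,\dots,f_n$.
\item[(c)] Replacing one variable by its $q$-th power, $q\ge1$, multiplies
$\mult(f_1,\dots,f_n)$ by $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (b) holds because $k[[x]]/\langle x_1-g\rangle=k[[x_2,\dots,x_n]]$,
and (c) because $k[[x]]$ is free of rank $q$ over
$k[[x_1^q,x_2,\dots,x_n]]$. For (a), put
$A=k[[x]]/\langle f_2,\dots,f_n\rangle$. The exact sequence
\[
A/hA\xrightarrow{\ g\ }A/ghA\longrightarrow A/gA\longrightarrow0
\]
settles the case where $A/ghA$ has infinite dimension. Otherwise
$f_2,\dots,f_n,gh$ is a system of parameters of a regular local ring, and
hence a regular sequence \cite[Theorems 17.4 and 17.8]{matsumura}. Then
$g$ is not a zero divisor on $A$, and the first map is injective.
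\end{proof}

As in \cite[Proposition~3.14]{cd}, it is enough to understand the origin.

\begin{lemma}\label{toorigin}
Let $L$ be admissible, with $B(L)$ square and non-singular. Then
$\VV_c\cap k^n_L$ has $|\det B(L)|$ points, and the multiplicity of $p$ at
such a point $\lambda$ is $\mult(p^\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{torus}, the binomials $p_j$, $j\notin Z(L)$, have
$|\det B(L)|$ zeros in the torus with coordinates $x_i$, $i\notin L$, and
these zeros are simple. In the local ring at $\lambda$ they therefore
generate the same ideal as the $x_i-\lambda_i$, $i\notin L$.
\end{proof}

\subsection{The multiplicity at the origin}

Let $p$ be in normal form. Let $\Gamma$ be the directed graph on $[n]$
with an arrow $j\to i$ whenever $x_j$ divides $x^{\beta_i}$; loops are
allowed. Its strongly connected components $I_1,\dots,I_s$ are the
\emph{blocks}. Contracting each block to a vertex gives an acyclic graph
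$G$ on $[s]$. For an induced subgraph $H$ of $G$, let $S(H)$ be the set of
its \emph{sources}, the vertices that receive no arrow from another
vertex of $H$. With the blocks suitably ordered, $B$ is block triangular.
Its diagonal blocks are the principal submatrices $B_a$ indexed by the
sets $I_a$.

For a square matrix $A$, let $\pdet A=\det A$ if all leading principal
minors of $A$ are positive, and $\pdet A=0$ otherwise. Fix any order
within each block and put
\begin{equation}\label{weights}
\delta_a=|\det B_a|,\qquad \rho_a=\prod_{i\in I_a}r_i,\qquad
\mu_a=\rho_a-\pdet B_a.
\end{equation}

\begin{proposition}\label{pivot}
Let $p$ be in normal form with $\mult(p)<\infty$, and let $a$ be a source
of $G$. Let $U\supset I_a$ be the set of indices reachable from $I_a$ in
$\Gamma$, and let $p'=(p_i)_{i\notin U}$, a system in the variables $x_i$,
$i\notin U$. Then $\mult(p')<\infty$ and
\[
\mult(p)=\mu_a\,M,\qquad\text{where}\quad
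M=\mult(p')\prod_{i\in U\setminus I_a}r_i .
\]
\end{proposition}

\begin{proof}
Setting $x_i=0$ for all $i\in U$ kills the $p_i$ with $i\in U$ and leaves
the others unchanged. So $\mult(p')\le\mult(p)<\infty$.

We may assume that $I_a=[t]$, and we use induction on $t$. Put
$\rho'=r_2\cdots r_t$. First we claim that
\begin{equation}\label{powers}
\mult(x_1,p_2,\dots,p_n)=\rho'M.
\end{equation}
List $U$, beginning with $1$, so that every later index receives an arrow
from an earlier one. Modulo the earlier variables, $p_i$ equals
$x_i^{r_i}$. By rule (a) we may thus replace each $p_i$,
$i\in U\setminus\{1\}$, in turn by $x_i$, extracting a factor $r_i$. What
remains is $\mult(p')$, which proves \eqref{powers}.

Since $a$ is a source, we can write
\[
p_1=x_1^{r_1}-c_1\,x_1^b\,w,\qquad q:=r_1-b=B_{11},
\]
where $w$ is a monomial in $x_2,\dots,x_t$ that is non-constant if $t>1$.

If $t=1$, then $p_1\neq0$ by Krull's theorem, so $p_1$ is a unit of
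$k[[x]]$ times $x_1^{\min(r_1,b)}$. Here $\mu_a=\min(r_1,b)$. If $t>1$ and
$q\le0$, then $p_1$ is a unit times $x_1^{r_1}$. Here $\pdet B_a=0$, so
$\mu_a=r_1\rho'$. In both cases the result follows from (a) and
\eqref{powers}.

Now let $t>1$ and $q>0$. Then $p_1=x_1^b(x_1^q-c_1w)$, and hence
\begin{equation}\label{split}
\mult(p)=b\rho'M+\mult(x_1^q-c_1w,\,p_2,\dots,p_n).
\end{equation}
Replace $x_2,\dots,x_t$ by their $q$-th powers. This turns $x_1^q-c_1w$
into $\prod_{\zeta^q=c_1}(x_1-\zeta w)$. Rules (c), (a) and (b) give
\begin{equation}\label{roots}
q^{t-1}\mult(x_1^q-c_1w,\,p_2,\dots,p_n)=\sum_{\zeta^q=c_1}\mult(f^\zeta),
\end{equation}
where
\[
f^\zeta_i=p_i(\zeta w,\,x_2^q,\dots,x_t^q,\,x_{t+1},\dots,x_n),\qquad
i=2,\dots,n.
\]

Each $f^\zeta$ has finite multiplicity and is in normal form, with $r_i$
replaced by $qr_i$ for $2\le i\le t$. Its graph arises from $\Gamma$ by
adding an arrow $j\to i$ for each path $j\to1\to i$ and deleting the
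vertex $1$. This does not change reachability among the other vertices.
So $\{2,\dots,t\}$ is a source block of $f^\zeta$, with the same $p'$ and
the same $M$. The matrix of this block has entries
\[
qB_{ij}-B_{i1}B_{1j},\qquad 2\le i,j\le t,
\]
because $x_j$ has exponent $-B_{1j}$ in $w$. It is therefore $qC$, where
$C$ is the Schur complement obtained from $B_a$ by one step of Gaussian
elimination with pivot $B_{11}=q$. The leading principal minors of $B_a$
are $q$ and $q$ times those of $C$, so $\pdet B_a=q\pdet C$.

By induction, $\mult(f^\zeta)=q^{t-1}(\rho'-\pdet C)M$ for each of the $q$
roots $\zeta$. Now \eqref{split} and \eqref{roots} yield
\[
\mult(p)=b\rho'M+q(\rho'-\pdet C)M=(r_1\rho'-\pdet B_a)M=\mu_aM.\qedhere
\]
\end{proof}

\begin{theorem}\label{origin}
If $p$ is in normal form and $\mult(p)<\infty$, then
\[
\mult(p)=\prod_{a\notin S(G)}\rho_a\ \prod_{a\in S(G)}\mu_a .
\]
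\end{theorem}

\begin{proof}
In Proposition~\ref{pivot}, $U$ is a union of blocks, of which only $I_a$
is a source. The system $p'$ is in normal form, and its blocks are those
outside $U$. As no arrow leaves $U$, its sources are the sources of $G$
other than $a$. Use induction on the number of blocks.
\end{proof}

\subsection{The formula}

An induced subgraph $H$ of $G$, possibly empty, is \emph{full} if no arrow
leaves it. Let $\FF(G)$ be the set of full subgraphs, and write
$L(H)=\bigcup_{a\in H}I_a$. Call a block \emph{trivial} if it is a single
vertex without a loop. Let $\FF_0(G)$ be the set of full subgraphs with
no trivial source.

\begin{theorem}\label{main}
Let $p$ be in normal form, and let $c\in(k^*)^n$ be any vector for which
$\VV_c$ is finite, for instance a generic one. Then $\VV_c\cap k^n_L$ is
empty unless $L=L(H)$ with $H\in\FF_0(G)$, and in that case
\begin{equation}\label{strata}
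D_L=\prod_{a\notin H}\delta_a,\qquad
\mu_L=\prod_{a\notin H}\delta_a\prod_{a\in H\setminus S(H)}\rho_a
\prod_{a\in S(H)}\mu_a .
\end{equation}
Consequently,
\begin{equation}\label{totals}
D=\sum_{H\in\FF_0(G)}\ \prod_{a\notin H}\delta_a,\qquad
d=\sum_{H\in\FF(G)}\ \prod_{a\notin H}\delta_a
\prod_{a\in H\setminus S(H)}\rho_a\prod_{a\in S(H)}\mu_a .
\end{equation}
\end{theorem}

\begin{proof}
A set $L$ is admissible if and only if its elements are exactly the
indices that receive an arrow from $L$. That no arrow leaves $L$ means
that $L=L(H)$ with $H$ full. That every element of $L(H)$ receives an
arrow from $L(H)$ means that $H$ has no trivial source.

For such $L$ we have $Z(L)=L$, and $B(L)$ is block triangular with
$|\det B(L)|=\prod_{a\notin H}\delta_a$. If this product is zero, then the
finite set $\VV_c\cap k^n_L$ is empty by Lemma~\ref{torus}(2), and
\eqref{strata} holds. Otherwise Lemma~\ref{toorigin} applies. The system
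$p^\lambda$ is in normal form, its acyclic graph is $H$, and its blocks
keep their weights \eqref{weights}. So Theorem~\ref{origin} gives
\eqref{strata}.

Summing over $\FF_0(G)$ gives $D$ and $d$. A trivial block $I_a=\{i\}$ has
$B_a=(r_i)$ and $\mu_a=0$, so the sum for $d$ may be extended to $\FF(G)$.
\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{main} contains \cite[Theorem~3.15]{cd}. There one restricts
the system to each block by setting the other variables equal to $1$. The
hypothesis of ``triangular form'' requires these restrictions to be in
normal form, which means that no block is trivial. Thus
$\FF_0(G)=\FF(G)$. The number $\mu_a$ is defined there as the multiplicity
of the restriction at the origin, and this agrees with \eqref{weights} by
Theorem~\ref{origin} for one block. When trivial blocks are present, the
use of $\FF_0(G)$ is necessary: the system $x_1-x_1^2,\ x_2-x_1$ has three
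full subgraphs and two solutions.

The evaluation of $\mu_a$ in \cite[Theorem~3.5]{cd} refers to all
principal minors of $B_a$. To recover it, order the block so that a
non-positive principal minor, if there is one, is a leading minor.
\end{remark}

\begin{example}
The source block in \cite[Example~3.17]{cd} is $p_1=x^5-x^3y$,
$p_2=y^7-x^8y$. Since $p_1=x^3(x^2-y)$, we get
\[
\mult(p)=3\mult(x,y^7)+\mult(x^2-y,\ x^{14}-x^{10})=21+10=31.
\]
The matrix $B$ has rows $(2,-1)$ and $(-8,6)$. Its leading principal
minors are $2$ and $4$, and indeed $31=5\cdot7-4$.
\end{example}

\subsection{Arbitrary generic complete intersections}

By Section~\ref{sec:finite}, any gci is brought to normal form by passing
to the derived system and then making parametric reductions. We now
follow the counts through these steps.

\begin{lemma}\label{invariance}
Let $p$ be a gci with no constant monomial. Then $\mult(p)$ takes the same
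value for all $c$ for which it is finite, and parametric reduction does
not change this value.
\end{lemma}

\begin{proof}
We use induction on $n$. If there is no parametric reduction, apply
Lemma~\ref{reduction} and Theorem~\ref{origin}. If
$p_1=x_1^\ell-c_1x_2^m$, substitute $x_2=u^\ell$ and factor $p_1$. As in
\eqref{roots},
\[
\ell\,\mult(p)=\sum_{\zeta^\ell=c_1}
\mult\bigl(p_j(\zeta u^m,u^\ell,x_3,\dots,x_n):\ j\ge2\bigr).
\]
The $\ell$ systems on the right have the same exponents as the gci
$\tilde p$. If the left side is finite then, by induction, each summand
is the value attached to $\tilde p$.
\end{proof}

\begin{proposition}\label{general}
For a gci with generic coefficients, passing to the derived system divides
all $D_L$ and $\mu_L$ by $|\det B(L_0)|$. A parametric reduction preserves
these numbers, the two merged variables being identified in $L$. The same
statements hold for $D$ and $d$.
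\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{criterion}, only admissible sets $L$ with
$B(L)$ square and non-singular contribute. For these, Lemmas
\ref{toorigin} and \ref{invariance} give $D_L=|\det B(L)|$ and
$\mu_L=D_L\mult(p^\lambda)$, where the last factor depends only on the
exponents of the gci $p^\lambda$.

The derived system has the same admissible sets as $p$, and its systems
$p^\lambda$ have the same exponents. Moreover, $B(L)$ is block triangular,
and its diagonal blocks are $B(L_0)$ and the matrix attached to $L$ by the
derived system. This proves the first claim.

If $p_1=x_1^\ell-c_1x_2^m$, an admissible set contains both of $1,2$ or
neither, and merging them gives a bijection onto the admissible sets of
$\tilde p$. If $L$ contains both, then $B(L)$ is unchanged and $p^\lambda$
undergoes a parametric reduction, so Lemma~\ref{invariance} applies. If
$L$ contains neither, the exponents of $p^\lambda$ are unchanged. The
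matrix $B(L)$ loses its row $(\ell,-m,0,\dots,0)$, after which its first
two columns $v_1,v_2$ are replaced by $mv_1+\ell v_2$. The new matrix is
square exactly when $B(L)$ is, and expansion along the lost row shows
that the determinants agree.
\end{proof}

\begin{remark}
Dividing $\ell$ and $m$ by their greatest common divisor $g$ need not
divide $D$ by $g$, as is asserted in Lemma~3.1(4) of the arXiv version of
\cite{cd}. The system $x_1^2-x_2^2,\ x_1x_2-x_1^2x_2$ has three solutions,
and it has two when the first binomial is replaced by $x_1-x_2$. The
reduction used here avoids this difficulty.
\end{remark}

\section{The complexity of counting}\label{sec:complexity}

A function is in $\#P$ if it counts the accepting paths of a
nondeterministic polynomial-time machine \cite{valiant}. Completeness
refers to polynomial-time Turing reductions, and exponents are written in
binary. As in \cite[Theorem~4.3]{cd}, hardness comes from the theorem of
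Provan and Ball \cite{pb} that counting the independent sets of a
bipartite graph is $\#P$-complete.

\begin{theorem}\label{sharp}
Computing the generic value of $d$, or of $D$, for a gci is
$\#P$-complete. Both problems remain $\#P$-complete for systems in normal
form with no trivial block.
\end{theorem}

\begin{proof}
If $h_i\ge1$ bounds the exponents of $x_i$, then after a parametric
reduction $2h_1h_2$ bounds those of $u$. With these bounds the product
$\prod_i(2h_i)$ stays constant, so the reduction to normal form takes
polynomial time. By Proposition~\ref{general} and \eqref{strata}, any given
$\mu_L$ can then be computed in polynomial time: we need only the strongly
connected components of $\Gamma$ and at most $n$ leading principal minors.
Let a machine guess $L$ and an integer $z\ge0$ with a fixed, sufficiently
large polynomial number of bits, and accept if $z<\mu_L$. It has $d$
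accepting paths. The same argument applies to $D$, so both problems are in
$\#P$.

Given a bipartite graph with sides $X$ and $Y$, orient its edges from $X$
to $Y$ and put
\[
p_i=x_i-x_i^2\prod_{j\to i}x_j,\qquad i\in X\cup Y.
\]
This system is in normal form, and each block is one vertex with a loop.
Thus $G$ is the oriented graph, $B_a=(-1)$, and
$\delta_a=\rho_a=\mu_a=1$. Since $\det B\ne0$, the set $\VV_c$ is finite
for all $c$, and \eqref{totals} gives $d=D=|\FF(G)|$. A set of vertices
$H$ is full exactly when $(X\cap H)\cup(Y\setminus H)$ is independent.
Hence $d$ and $D$ both equal the number of independent sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cd} E.~Cattani and A.~Dickenstein, \emph{Counting solutions to
binomial complete intersections}, J. Complexity \textbf{23} (2007),
82--107. Statements are numbered here as in arXiv:math/0510520.

\bibitem{es} D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke
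Math. J. \textbf{84} (1996), 1--45.

\bibitem{fs} K.~G. Fischer and J.~Shapiro, \emph{Mixed matrices and
binomial ideals}, J. Pure Appl. Algebra \textbf{113} (1996), 39--54.

\bibitem{fulton} W.~Fulton, \emph{Algebraic Curves}, Benjamin, New York,
1969.

\bibitem{hjs} M.~I. Herrero, G.~Jeronimo and J.~Sabia, \emph{On the
multiplicity of isolated roots of sparse polynomial systems},
arXiv:1709.06624.

\bibitem{hs} B.~Huber and B.~Sturmfels, \emph{Bernstein's theorem in
affine space}, Discrete Comput. Geom. \textbf{17} (1997), 137--141.

\bibitem{jln} F.~Jonsson Kling, S.~Lundqvist and L.~Nicklasson, \emph{On
binomial complete intersections}, arXiv:2305.06835.

\bibitem{matsumura} H.~Matsumura, \emph{Commutative Ring Theory},
Cambridge University Press, Cambridge, 1986.

\bibitem{mondal} P.~Mondal, \emph{Intersection multiplicity, Milnor number
and Bernstein's theorem}, arXiv:1607.04860.

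\bibitem{pb} J.~S. Provan and M.~O. Ball, \emph{The complexity of counting
cuts and of computing the probability that a graph is connected}, SIAM J.
Comput. \textbf{12} (1983), 777--788.

\bibitem{sss} G.~Scheja, O.~Scheja and U.~Storch, \emph{On regular
sequences of binomials}, Manuscripta Math. \textbf{98} (1999), 115--132.

\bibitem{valiant} L.~G. Valiant, \emph{The complexity of computing the
permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
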